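# Connected graphs with given degrees: unbounded surplus and the exact Gromov–Hausdorff criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanc-Renaudie found the scaling limits of uniform connected multigraphs with given degrees and fixed surplus $k$. We let $k\to\infty$, identify the length scale, and prove that the graph seen from a random vertex converges to a supercritical Lévy tree. For bounded degrees this covers every diverging surplus that is small compared with the number of leaves. We also replace the tightness hypothesis of his Gromov–Hausdorff theorem by an explicit condition on the degrees. This condition is necessary and sufficient, for both fixed and growing surplus.

## 1. Introduction

Let $(D_v)_{v\in[n]}$ be positive integers with sum $2m$. A connected multigraph with these degrees has surplus $k=m-n+1$. Put
$$d_v=D_v-1,\qquad S=\sum_v d_v=n+2k-2,\qquad \sigma^2=\sum_v d_v(d_v-1),\qquad \Delta=\max_v D_v .$$
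All quantities depend on $n\to\infty$, and "whp" means with probability tending to one.

For a multigraph with edge multiplicities $m_{vw}$, let $\chi=\prod_v2^{m_{vv}}\prod_{v\le w}m_{vw}!$. Let $G$ be a connected multigraph with degrees $(D_v)$, chosen with probability proportional to one of three weights:

- **(MG)** $\mathsf w=1$: the uniform connected multigraph, which is the $(\mathcal D,k)$-graph of [B2];
- **(CM)** $\mathsf w=1/\chi$: the configuration model conditioned to be connected;
- **(SG)** $\mathsf w=\mathbf 1_{\chi=1}$: the uniform connected simple graph.

Edges are segments of length one. We write GP, GH and GHP for the Gromov–Prokhorov, Gromov–Hausdorff and Gromov–Hausdorff–Prokhorov topologies. The Gromov-vague and local GHP topologies require pointed GP, respectively GHP, convergence of the balls of almost every radius [ALW, ADH].

### 1.1 Previous results

For fixed surplus, scaling limits were obtained for Erdős–Rényi components in [ABG], for finite-variance degrees in [BS], and for power-law degrees in [CG]. The general result is due to Blanc-Renaudie [B2, Theorems 5.2 and 5.3]. We consider its continuum regime:

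**(F)** $k$ is fixed, $\sigma\to\infty$, $\Delta=o(n)$, and for each $i$ the $i$-th largest $d_v/\sigma$ tends to some $\theta_i$.

He proves that $(\sigma/n)G$ converges in GP to the inhomogeneous continuum random graph, the $(\Theta,k)$-ICRG, whenever that space has a mass measure. His GH theorem assumes a tightness property of associated random trees, recalled as (9) below. He notes that this property is necessary, but it is not an explicit condition on the degrees. The best explicit sufficient condition I know is his condition from [B1]:
$$\lim_{y\to\infty}\limsup_n\int_y^\sigma\frac{dl}{\psi^D(l)}=0,\qquad \psi^D(l)=l\sum_v\frac{d_v-1}{\sigma}\bigl(1-e^{-d_vl/\sigma}\bigr).\tag{1}$$

For growing surplus, there is a structure theorem for the young Erdős–Rényi giant [DKLP], and there are Brownian mesoscopic limits for sparse random maps [CKM]. For connected graphs with given degrees there are universal diameter bounds [AC], but I know of no scaling limit.

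### 1.2 The criterion

Define
$$f(q)=\frac1S\sum_v\bigl(1-(1-q)^{d_v}\bigr),\qquad q_n(h)=f^{\circ\lfloor h\rfloor}(1).$$
Each theorem below specifies two scales $a$ and $\ell$. Our condition is
$$\limsup_{n\to\infty}\ q_n(\delta\ell)/a<\infty\quad\text{for every }\delta>0.\tag{E}$$
It is the analogue of the extinction condition of Duquesne and Le Gall for Galton–Watson forests [DL].

### 1.3 Growing surplus

Suppose that $k\ge2$ and that some vertex is a leaf. For $a>0$ let
$$\mathbb P(J_v=j)=\binom{D_v}{j}\frac{a^j}{(1+a)^{D_v}-1},\qquad 1\le j\le D_v.\tag{2}$$
Let $a$ be the unique solution of
$$\sum_v\mathbb E(J_v-2)_+=2k-2.\tag{3}$$
It exists because the left side increases strictly from $0$ to $2k-2+\#\{\text{leaves}\}$. Put
$$\ell=\frac{an}k,\qquad x_v=aD_v,\qquad \omega_v=\frac{a^2d_v(d_v-1)}{1+x_v}.$$
If $a\le1$ and $D_v\ge3$, then $\mathbb E(J_v-2)_+\asymp\min(x_v,x_v^2)\asymp\omega_v$. Hence $\sum_v\omega_v\asymp k$. We assume:

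**(A)** $k\to\infty$, $a\to0$, $\ell\to\infty$, and
$$\frac1k\sum_v\omega_v\delta_{x_v}\longrightarrow\frac{\nu(dx)}{1+x}\quad\text{weakly on }[0,\infty),\qquad\text{where }\int\frac{\nu(dx)}x=\infty .$$
In model (MG) only, we also assume $a\Delta^2=o(n)$.

The weak convergence holds along a subsequence unless mass escapes to infinity. The integral condition, which holds if $\nu(\{0\})>0$, is the analogue of the hypothesis $\mu^\Theta=\infty$ in [B2]. The extra assumption in (MG) is automatic if $\Delta=O(\sqrt n)$.

**The limit.** Extending integrands by continuity at $x=0$, set
$$\psi(\lambda)=\int\frac1x\Bigl(\lambda-\frac{1-e^{-\lambda x}}{1-e^{-x}}\Bigr)\nu(dx),\qquad \Lambda(dx,i)=\frac{x^{i-1}}{i!\,(e^x-1)}\,\nu(dx)\quad(i\ge2).$$
Then $\psi(0)=\psi(1)=0$, $\psi'(\infty)=\infty$, and $\Lambda$ has total mass $\psi'(1)$.

For $t\ge1$, a *$t$-stick* is a segment whose length is exponential with rate $\psi'(t)$. It carries the Stieltjes measure of an independent subordinator with Laplace exponent
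$$\psi'(t+\theta)-\psi'(t)=\int(1-e^{-\theta x})\frac{e^{-tx}}{1-e^{-x}}\,\nu(dx).$$
We build measured trees $(\mathcal T_t,\mu_t)$ as follows.

1. At time $1$, start a $1$-stick at the root. At its far end sample $(x,i)$ from $\Lambda/\psi'(1)$, place an atom of mass $x$, and attach $i$ new $1$-sticks. Repeat independently for each new stick. This is the *backbone*.
2. At times $t>1$, attach an independent $t$-stick at the point $z$ at rate $\mu_{t-}(dz)\,dt$.

Let $(\mathcal T^L_t,\mu^L_t)$ be the part grown from the first $L$ generations of backbone sticks, including their terminal atoms. Let $\mathcal T^L$ be the completion of $\bigcup_t\mathcal T^L_t$, with the measure $\mathfrak m^L=\lim_t\mu_t^L/\psi'(t)$ given by Lemma 3. Let $\mathcal T$ be the increasing union of these rooted measured spaces.

This is a line-breaking description of the $\psi$-Lévy tree conditioned to survive, modelled on [DW]. We use only the construction just given.

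**The graph.** Let $\mathfrak p$ be any probability measure on $[n]$ with $k\max_v\mathfrak p(v)\to0$, for instance the uniform one. Sample $o$ from $\mathfrak p$, independently of $G$.

The *core* of $G$ is obtained by repeatedly deleting leaves. Let $B_1$ be the core together with the path joining it to $o$. A *branch vertex* is a vertex of degree at least $3$ in $B_1$. Let $G^L$ consist of the paths of $B_1$ that start at $o$ and have fewer than $L$ interior branch vertices, together with the trees of $G$ hanging from them. It carries its own graph distance.

**Theorem 1.** *Assume (A). In each of the three models:*

*(a) For every $L\ge1$, $(\ell^{-1}G^L,o,k\mathfrak p)\to\mathcal T^L$ in law in the pointed GP topology.*

*(b) If (E) holds, then $\mathcal T^L$ is compact and the convergence holds in pointed GHP. If (E) fails, then $\ell^{-1}G^L$ is not GH-tight.*

*(c) If $\int_{0+}d\lambda/|\psi(\lambda)|=\infty$, then $(\ell^{-1}G,o,k\mathfrak p)\to\mathcal T$ in law in the Gromov-vague topology. This convergence holds in local GHP if and only if (E) holds.*

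When the integral in (c) is finite, the backbone has infinitely many generations within a finite distance of the root. This is why (a) and (b) truncate by generations.

**Example: bounded degrees.** Suppose $\Delta=O(1)$, $k\to\infty$ and $k=o(\#\{\text{leaves}\})$. Then (3) forces $a\to0$, so $\mathbb E(J_v-2)_+\sim a^2d_v(d_v-1)/6$. Therefore
$$a\sim\frac{\sqrt{12k}}\sigma,\qquad \ell\sim\sqrt{\frac{12}k}\,\frac n\sigma\to\infty,\qquad\nu=12\delta_0,\qquad\psi(\lambda)=6\lambda(\lambda-1).$$
Also $q-f(q)\ge c\sigma^2q^2/n$, so $q_n(h)\le Cn/(\sigma^2h)$ and (E) holds. Thus local GHP convergence holds throughout this range, in all three models and with any number of vertices of degree two.

Theorem 1 describes the graph at scale $\ell$ around a random point. It does not address distances between independent random points, or the discrete regime of bounded $\ell$.

### 1.4 Fixed surplus

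**Theorem 2.** *Assume (F), with $k\ge0$, and put $a=1/\sigma$ and $\ell=n/\sigma$. In each of the three models the following are equivalent:*

1. *(E) holds;*
2. *$\ell^{-1}G$ converges in law, in GH, to the $(\Theta,k)$-ICRG;*
3. *$\ell^{-1}G$ is GH-tight.*

Condition (E) is strictly weaker than (1), already for trees. Take $j\to\infty$ vertices with $d_v=K=\lceil e^j\rceil$, and let all other vertices be leaves. Then $\sigma\sim K\sqrt j$ and $\ell\sim\sqrt j$. Since $\psi^D(l)\le2l\sqrt j$, the integral in (1) tends to infinity. On the other hand, $z_h=Kq_n(h)$ satisfies $z_1=1$ and
$$z_{h+1}=1-(1-z_h/K)^K\le z_h-z_h^2/6.$$
So $z_h\le6/h$, and (E) holds.

**Method.** For growing surplus we use the classical core–kernel decomposition, as do [AC, CKM]. The main new step is an exact integral formula for the law of the core, in which a concavity argument locates the dominant parameter (Section 5). For (E) we represent the pruning of a random forest as the iteration of a single random function (Section 4).

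## 2. The mass measure

The following projection argument is in the spirit of [B0]. We write $|\mu|$ for total mass.

**Lemma 3.** *Only finitely many sticks are attached to $\mathcal T^L_t$ in bounded time. The measures $\mathfrak m_t=\mu^L_t/\psi'(t)$ converge weakly, in probability, to a finite measure on $\mathcal T^L$.*

*Proof.* Condition on the backbone. Sticks arrive at rate $|\mu_t^L|$, and a $t$-stick has mean mass $\psi''(t)/\psi'(t)$. Gronwall's inequality excludes explosion, and $|\mathfrak m_t|$ is a martingale.

Let $\pi_s$ be the projection onto the compact tree $\mathcal T_s^L$. For continuous $h\ge0$, the process $\int h\circ\pi_s\,d\mathfrak m_t$, $t\ge s$, is likewise a nonnegative martingale. So $\pi_s\mathfrak m_t$ converges almost surely.

The integral over a $t$-stick of the distance to its foot has mean $\psi''(t)/\psi'(t)^2$. Hence
$$\mathbb E\int\operatorname{dist}(\cdot,\mathcal T_s^L)\,d\mathfrak m_t=|\mathfrak m_1|\int_s^t\frac{\psi''}{(\psi')^2}\le\frac{|\mathfrak m_1|}{\psi'(s)} .$$
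Since $\psi'(s)\to\infty$, the family $(\mathfrak m_t)$ is Cauchy in probability for the bounded-Lipschitz metric. ∎

## 3. Two codes for forests

A *base* is a connected multigraph $B$ on a proper subset of $[n]$, with surplus $k$ and $\deg_Bv\le D_v$. We write $|B|$ for its number of vertices. The other $N=n-|B|$ vertices are *outside*.

A vertex $v\in B$ owns $D_v-\deg_Bv$ *free slots*, and $r=r(B)$ is their total number. An outside vertex owns $d_v$ slots. There are $N$ slots in all, and
$$\sum_{v\in B}(d_v-1)_+=r+2k-2+\#\{v\in B:D_v=1\}.\tag{4}$$

A *completion* puts one outside vertex in each slot, so that joining occupants to owners gives a connected graph. Each connected $G\supset B$ with the prescribed degrees comes from $\prod_v(\text{number of slots of }v)!$ completions, and $\chi(G)=\chi(B)$. So in all three models, given $G\supset B$, the graph is a uniform completion of $B$. The trees hanging from the free slots are then exchangeable.

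A *code* is an ordering of the slots that starts with a free slot. There are $r(N-1)!$ codes.

**The path code** (Foata–Fuchs [FF]; see also [B1]). Fix an outside vertex $o$. A slot in a code is a *repeat* if its owner lies in $B\cup\{o\}$ or owns an earlier slot. Cut the code into *blocks* just before each repeat. The number of blocks is one more than the number of outside leaves other than $o$. Assign to the blocks, as terminal vertices, first $o$ and then those leaves in a fixed order.

For a block $(s_0,\dots,s_h)$, put the owner of $s_i$ in slot $s_{i-1}$, and put the terminal vertex in $s_h$. Each block adds a path to the graph already built. This is a bijection from codes to completions. Its inverse reads the slots along the path from $B$ to $o$, and then along the new part of the path to each successive leaf.

**Lemma 4.** *Consider a uniform completion with $r\ge2$. For an outside vertex $v$, let $\rho(v)$ be the free slot carrying its tree. Then $\rho(v)$ is uniform and independent of $\operatorname{dist}(v,B)$, and $\mathbb E\operatorname{dist}(v,B)\le N/r$. For distinct outside vertices $v,v'$,*
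$$\mathbb P(\rho(v)=\rho(v'))\le\frac{d_v+d_{v'}}r+\frac1{r^2}\sum_{w\notin B}d_w(d_w-1).$$

*Proof.* The first claim follows from exchangeability. Now use the path code with $o=v$. The first block ends before the second free slot, which gives the bound $N/r$. For the same reason, an outside vertex $w\ne v$ lies on the path to $v$ with probability at most $d_w/r$.

Adding this path to $B$ creates $F=d_v+\sum_w(d_w-1)$ new free slots, the sum being over its interior vertices. If $v'$ is not on the path, it hangs from one of these slots with conditional probability $F/(r-1+F)\le F/r$. Take expectations. ∎

**The pruning code** (a variant of Prüfer's code). The *height* of an outside vertex is the height of its tree of descendants. List the outside vertices by decreasing height, breaking ties by label, and record the slots they occupy. This gives a code.

Let $N_h$ be the number of outside vertices of height at least $h$. The vertices of height at least $h+1$ are exactly the outside owners of the first $N_h$ slots. Thus the code determines all heights, hence the list, hence the completion. The map is injective, so it is a bijection by counting. We have
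$$N_0=N,\qquad N_{h+1}=\#\{\text{outside owners of the first }N_h\text{ slots}\}.\tag{5}$$

## 4. Heights, and the proof of Theorem 2

In this section $a$ and $\ell$ are those of either theorem. Put $\kappa=an/\ell$, which equals $k$ in Theorem 1 and $1$ in Theorem 2. In both cases $a\to0$, $\ell\to\infty$ and $S\sim n$.

Let $\Psi(q)=q-f(q)$. The functions $f$ and $\Psi$ are nondecreasing, $f$ is concave, and $\Psi$ is convex. For $X\sim\mathrm{Bin}(d,q)$, the mean $\mathbb E(X-1)_+=dq-1+(1-q)^d$ is within a factor $2$ of $\mathbb E[X;X\ge2]=dq(1-(1-q)^{d-1})$. Hence
$$S\Psi(q)\asymp\sum_v\frac{q^2d_v(d_v-1)}{1+qd_v}\asymp q\sum_v(d_v-1)\bigl(1-(1-q)^{d_v}\bigr).\tag{6}$$
In particular $S\Psi(a)\asymp\kappa$. Also, changing $q$ by a bounded factor changes $f(q)$ and $\Psi(q)$ by bounded factors.

**Lemma 5.** *Let $F,g:[0,1]\to[0,1]$ be nondecreasing, $1$-Lipschitz and zero at $0$. Let $C\ge1$ be an integer. Suppose that $g(z)\le CF(z)$ and $z-F(z)\le C(z-g(z))$ for all $z\ge\varepsilon$. Then for all $h$,*
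$$g^{\circ C^2h}(1)\le\max\{\varepsilon,\,CF^{\circ h}(1)\}.$$

*Proof.* Iterates of $g$ are nonincreasing. It suffices to show that if $y_0\le Cq$, $y_{i+1}=g(y_i)$ and $y_{C^2}>\varepsilon$, then $y_{C^2}\le CF(q)$.

If $y_{C^2-1}\le q$, this follows from $g\le CF$. Otherwise each of the $C^2$ steps decreases $y_i$ by at least $(q-F(q))/C$, because $z-F(z)$ is nondecreasing. Then $y_{C^2}\le Cq-C(q-F(q))=CF(q)$. ∎

**Lemma 6.** *Let $Y$ be a nonnegative nondecreasing process on $[q_0,1]$ with $\operatorname{Var}Y\le2\mathbb EY$. Let $\beta>0$ be continuous and nondecreasing. If $\mathbb EY\le\beta$, then $Y\le4\beta$ on $[q_0,1]$ except with probability $O(1/\beta(q_0))$. If $\mathbb EY\ge\beta$, the same holds for the bound $Y\ge\beta/4$.*

*Proof.* Apply Chebyshev's inequality at $1$ and at points where $\beta=2^i\beta(q_0)$, starting with $q_0$. Use monotonicity in between. ∎

**Proposition 7.** *Consider a uniform completion of a base $B$.*

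*(i) Assume (E), and let $\delta,\eta>0$. There is $A$ such that the following holds for large $n$. If $N\ge n/2$, $r\ge A\kappa/a$ and $\sum_{v\in B}(d_v-1)_+\le2r$, then with probability at least $1-\eta$ at most $\eta\kappa$ of the trees have height above $\delta\ell$.*

*(ii) Assume that (E) fails, and let $A>0$. For all small $\delta>0$, along a subsequence, $N_{\lfloor\delta\ell\rfloor}/(an)\to\infty$ in probability, uniformly over bases with $|B|\le Aan$ and $1\le r\le A\kappa/a$.*

*Proof.* Generate a uniform code by giving label $0$ to a uniform free slot, and independent uniform labels in $[0,1]$ to the other slots. Let $I(q)$ count the slots with label at most $q$. Let $V(q)$ count their outside owners, and put $W=I-V$.

These three processes are nondecreasing, with variance at most twice the mean. For $W$ this uses the Efron–Stein bound $\operatorname{Var}(X-1)_+\le\mathbb E[X;X\ge2]$. Moreover,
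$$Sf(q)-|B|\le\mathbb EV(q)\le Sf(q),\tag{7}$$
$$\mathbb EW(q)=1+(r-1)q+\sum_{v\notin B}\bigl(d_vq-1+(1-q)^{d_v}\bigr).\tag{8}$$

Define $g$ by $g(0)=0$, $g(I(q)/N)=V(q)/N$, and linear interpolation. It is nondecreasing and $1$-Lipschitz, and (5) gives $N_h=Ng^{\circ h}(1)$.

For fixed $\varepsilon>0$, Lemma 6 shows that whp $I(q)\asymp Nq$ on $[\varepsilon a,1]$. So the constant-factor bounds below for $V$ and $W$ on $[\varepsilon a,1]$ transfer to $Ng(z)$ and $N(z-g(z))$ for $z\ge C\varepsilon a$.

(i) Each term omitted from the sum in (8) is at most $(d_v-1)_+q$. Thus $\mathbb EW\ge S\Psi-rq$. Also $\mathbb EW\ge rq$, so $\mathbb EW\ge\max(rq,S\Psi/2)$.

By Lemma 6, except with probability $O(1/(\varepsilon A))+o(1)$, we have
$$g(z)\le Cf(z),\qquad z-g(z)\ge C^{-1}\max\{\Psi(z),Az/\ell\}\qquad(z\ge C\varepsilon a),$$
with an absolute constant $C$. Let $\varepsilon\le1$ and $h=\lfloor\delta\ell/3\rfloor$. Lemma 5 and (E) give $g^{\circ h}(1)\le Ma$, with $M$ independent of $A$ and $\varepsilon$. Consequently
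$$g^{\circ2h}(1)\le\max\{C\varepsilon a,\ Ma\,e^{-Ah/(C\ell)}\}.$$
For large $A$ this gives $N_{2h}\le C\varepsilon an$.

A tree of height above $\delta\ell$ contributes at least $\delta\ell/4$ to $N_{2h}$. So there are at most $4C\varepsilon\kappa/\delta$ such trees. Choose $\varepsilon$ small and then $A$ large.

(ii) Choose $\delta_0$ and a subsequence along which $q_n(\delta_0\ell)/a\to\infty$. By convexity, $S\Psi(q)\ge c\kappa q/a$ for $q\ge a$. Hence (8) gives $\mathbb EW\le C_AS\Psi$ on $[a,1]$. For large fixed $M$ we have $Sf(Ma)\sim Man$, so (7) gives $\mathbb EV\ge Sf/2$ on $[Ma,1]$.

Except with probability $O(1/M)+o(1)$, it follows that $f\le Cg$ and $z-g(z)\le C\Psi(z)$ on $[CMa,1]$. Here $C$ does not depend on $M$. Lemma 5, with the roles of the two functions exchanged, gives
$$q_n(C^2h)\le\max\{CMa,\ CN_h/N\}.$$
Take $h=\lfloor\delta\ell\rfloor$ with $\delta\le\delta_0/C^2$. Let $n\to\infty$ and then $M\to\infty$. ∎

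### Proof of Theorem 2

Add $2k$ leaves $\star_1,\dots,\star_{2k}$ to the degree sequence, and name the original leaves $\star_0,\star_{2k+1},\dots$. This does not change $f$. Let $T$ be the uniform tree with these degrees, and let $T_i$ be the subtree spanned by $\star_0,\dots,\star_i$. We use three results of [B2] about model (MG).

- **[B2, Lemma 4.2].** The graph $G$ is obtained by biasing $T$ by $\square=\chi(G)/\prod_{i\le k}\square_i$, and fusing the edges at $\star_{2i-1}$ and $\star_{2i}$ for each $i\le k$. Here $\square_i$ is the number of non-bridge edges after $i$ fusions.
- **[B2, Proposition 5.1].** The variables $\ell^k\square$ are uniformly integrable.
- **[B2, Theorem 5.3(a)].** Statement 2 of Theorem 2 holds if, for all $\delta>0$,
$$\lim_{i\to\infty}\limsup_n\mathbb P\bigl(d_H(T_i,T)>\delta\ell\bigr)=0.\tag{9}$$

Build $T$ from the base $\{\star_0\}$ by the path code, with labels as above. Then $W(q)$ counts the repeats with label at most $q$, and the first $i$ blocks form $T_i$. By (6) and (8), $cM\le\mathbb EW(Ma)\le CM^2$ for $M\ge1$. Since $\mathbb EI(Ma)=O(M\ell)$, Chebyshev's inequality gives $|T_i|=O_{\mathbb P}(\ell)$ for each $i$.

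It follows that $\mathbb E[\ell^k\square]$ is bounded below. By uniform integrability, events that hold whp for $T$ also hold whp for the biased tree.

Fusion can create a loop or a multiple edge only if two of $\star_1,\dots,\star_{2k}$ are within distance $3$. By the path code this has probability $O(\sigma^2/n^2)=o(1)$. So the (MG) graph is simple whp, and the three models are within $o(1)$ in total variation. It suffices to treat (MG).

*1 implies 2.* Put $\gamma_M=n\Psi(Ma)/M$, which is bounded for fixed $M$. By convexity, $f(z)\ge z(1-\gamma_M/\ell)$ on $[0,Ma]$. Hence $q_n(\ell)\ge Ma(1-\gamma_M/\ell)^\ell$. So (E) implies $\liminf_n\gamma_M\to\infty$ as $M\to\infty$.

Let $Y$ be the sum of $d_v-1$ over the outside owners of slots with label at most $Ma$. By (6), $\mathbb E[aY]\asymp\gamma_M$. Also $\operatorname{Var}(aY)\le\mathbb E[aY]$, because $a(d_v-1)\le1$. On the event $W(Ma)\le i$, all these owners lie in $T_i$, and (4) for trees gives $r(T_i)\ge Y-i$.

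Given $A$, choose $M$ large and then $i$ large. With probability arbitrarily close to one, $T_i$ then satisfies the hypotheses of Proposition 7(i) for large $n$. Since $\kappa=1$, that proposition with small $\eta<1$ proves (9).

*2 implies 3* is immediate.

*3 implies 1.* Suppose that (E) fails. Use the pruning code with base $\{\star_0\}$, and take $h=\lfloor\delta\ell\rfloor$ and the subsequence from Proposition 7(ii). For every $M$, whp $N_h\ge I(Ma)$, and then $N_h-N_{h+1}\ge W(Ma)$ by (5).

So the number of vertices of height exactly $h$ tends to infinity in probability. The same holds for the biased tree. The descendant trees of these vertices are disjoint, and all but $2k$ of them remain pendant after fusion. Their tips are at mutual distance at least $2h$ in $G$. This excludes GH-tightness. ∎

## 5. The core when the surplus grows

Assume (A) from now on. The weak convergence in (A) gives
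$$\lim_{A\to\infty}\limsup_n\frac1k\sum_{x_v>A}x_v=0.\tag{10}$$
Thus any set of $o(k)$ vertices has $\sum x_v=o(k)$. Since $\sum_{x_v>\varepsilon}x_v=O(k)$ for each $\varepsilon>0$, we also have
$$\sum_v\mathfrak p(v)x_v\to0.\tag{11}$$

In this section a *core* is a connected multigraph $H$ on a subset of $[n]$, other than a cycle, with $2\le\deg_Hv\le D_v$. Put $j_v=\deg_Hv$ for $v\in H$, and $j_v=1$ otherwise.

Suppressing the $n_2$ vertices of degree two in $H$ gives the *kernel*. Let $b$ be its number of edges. If the surplus is at most $k$, the kernel has at most $2k$ vertices and $b\le3k$. A kernel edge is *short* if it carries at most one suppressed vertex. Let $\tau$ be the number of short edges.

**Proposition 8.** *In each model, the core $H$ of $G$ satisfies the following, in probability.*

*(T1) The measures $\frac1k\sum_{j_v\ge2}a(D_v-j_v)\delta_{(x_v,j_v)}$ and $\frac1k\sum_{j_v\ge3}j_v\delta_{(x_v,j_v-1)}$ both converge weakly to $\Lambda$.*

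*(T2) The measure $\frac1k\sum_{j_v=1}\omega_v\delta_{x_v}$ converges weakly to $\frac x{e^x-1}\frac{\nu(dx)}{1+x}$.*

*(T3) $|H|/(k\ell)\to1/2$, $\ \mathfrak p(H)\to0$, and $\tau/k\to0$.*

*(T4) Mark each kernel vertex by $x_v$. The empirical law of rooted kernel neighbourhoods converges to that of the following branching tree. The root has mark and degree $(x,i+1)$ with law proportional to $\Lambda(dx,i)/(i+1)$. Every other vertex independently has mark and offspring number with law $\Lambda/\psi'(1)$.*

We compare $H$ with reference graphs in which these statements fail with exponentially small probability. Exponential concentration is used in a similar way in [BR] to pass to simple graphs.

### 5.1 An integral formula

For $u\in(0,1)$ define a law $Q_u$ as follows. Sample independent $J_v\in\{1,\dots,D_v\}$, with weight $1-u$ at $j=1$ and weight $2u\binom{D_v}ja^{j-2}/D_v$ at $j\ge2$. Let $z_v(u)$ be the total weight, and put $Z=\prod_vz_v$.

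If $2b:=\sum_{J_v\ge3}J_v$ is positive and even, pair these $2b$ half-edges uniformly. Then distribute the vertices with $J_v=2$ uniformly into ordered lists, one along each of the $b$ edges. Otherwise no graph is produced.

Put $u_*=a/(2+a)$, and always write $y=u/u_*$. Under $Q_{u_*}$ the $J_v$ have law (2). For $D_v\ge2$, the function $z_v(u)$ is nondecreasing and $z_v(u)/u$ is nonincreasing. Therefore
$$Q_u(J_v=j)/Q_{u_*}(J_v=j)\ \text{ lies between }1\text{ and }y\qquad(j\ge2).\tag{12}$$

For $y\in[1/2,2]$, the corresponding ratio for $j=1$ is $1+O(|y-1|)$. In this range we also have
$$Q_u(J_v=j)\le\frac{2x_v^{j-1}}{j!},\qquad\text{and}\qquad Q_u(J_v=j)\le C\,\mathbb P\Bigl(\mathrm{Bin}\bigl(D_v,\tfrac a{1+a}\bigr)=j\Bigr)\ \text{ if }x_v\ge1.\tag{13}$$

Let $\Pi(H)=\prod_v(D_v-1)!/(D_v-j_v)!$ and $N=n-|H|$. By Section 3, a core $H$ of surplus $k$ is the core of $G$ with probability
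$$\mathsf w(H)\,r(H)\,(N-1)!\,\Pi(H)/\mathcal Z,\tag{14}$$
where $\mathcal Z$ is the normalising constant.

Now let $H$ be a core of surplus $k-p$, with $p\ge0$ and with $\mathsf e=b+n_2$ edges. Given $(j_v)$, there are $(2b-1)!!\,(\mathsf e-1)!/(b-1)!$ choices of pairing and lists. Exactly $2^{-n_2}\prod_vj_v!/\chi(H)$ of them give $H$. With $c_b=b\binom{2b}b4^{-b}\in[1/2,b]$, this yields
$$Z(u)Q_u(H)=\frac{u^{\mathsf e}(1-u)^N\,(a^2/2u)^{k-1-p}}{\chi(H)\,c_b\,(\mathsf e-1)!}\,\Pi(H).$$

Set
$$\Phi(u)=\frac{u^{k-1}Z(u)}{1-u},\qquad\varphi(y)=\frac{\Phi(u)}{\Phi(u_*)},\qquad\Gamma=(m-1)!\,(2/a^2)^{k-1}\Phi(u_*).$$
We have $\mathsf e+N=m-p\ge n$. The beta integral
$$\int_0^1u^{\mathsf e-1}(1-u)^{N-1}du=\frac{(\mathsf e-1)!\,(N-1)!}{(m-p-1)!}$$
therefore gives
$$(N-1)!\,\Pi(H)\le\Gamma\Bigl(\frac{a^2}{2u_*n}\Bigr)^p\chi(H)\,c_b\int_0^{1/u_*}y^{-p-1}\varphi(y)\,Q_u(H)\,dy,\tag{15}$$
**with equality when $p=0$.**

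**Lemma 9.** *For all $y$, $\varphi(y)\le e\,(ye^{1-y})^{k-1}$. For $|y-1|\le1/k$, $\varphi(y)\ge c>0$.*

*Proof.* Under (2), put $\bar N=\sum_v\mathbb P(J_v=1)$ and $2\bar{\mathsf e}=\sum_v\mathbb E[J_v;J_v\ge2]$. Equation (3) says that $\bar{\mathsf e}+\bar N=m$.

The identity $(1+a)\mathbb EJ_v=aD_v+\mathbb P(J_v=1)$ gives $2(1+a)\bar{\mathsf e}=a(2m-\bar N)$. Hence $\bar{\mathsf e}=mu_*$, and
$$\sum_vQ_{u_*}(J_v\ge2)=mu_*-k+1.\tag{16}$$
Since $u(1-u)z_v'/z_v=Q_u(J_v\ge2)-u$, it follows that $(\log Z)'(u_*)=-(k-1)/u_*$.

A leaf has $z_v=1-u$. So $Z(u)/(1-u)$ is a product of positive affine functions, and its logarithm is concave. The tangent line at $u_*$ gives the upper bound.

For $y\in[1/2,2]$, the quantity $uz_v'/z_v$ is $O(a)$ if $D_v=1$, zero if $D_v=2$, and $O(\min(1,x_v))$ if $D_v\ge3$. There are at most $\sum_{D_v\ge3}D_v$ leaves. Hence $u^2|(\log Z)''|=O(\sum_v\omega_v)=O(k)$, and Taylor's formula gives the lower bound. ∎

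### 5.2 Estimates for the reference graphs

Given $(J_v)$, the list sizes form a uniform composition of $n_2$ into $b$ nonnegative parts. Suppose $n_2>2b$. Revealing the parts one at a time shows that any $i$ given edges are all short with probability at most $(2b/(n_2-b))^i$. Hence, for $\lambda\ge1$,
$$\mathbb E[\lambda^\tau\mid J]\le\Bigl(1+\frac{2\lambda b}{n_2-b}\Bigr)^b.\tag{17}$$
Counting compositions also gives
$$\mathbb P(\tau=0\mid J)=\binom{n_2-b-1}{b-1}\Big/\binom{n_2+b-1}{b-1}\ge\Bigl(1-\frac{2b}{n_2}\Bigr)^b.\tag{18}$$

By a *statistic* we mean one of the following:

- the integral of a bounded continuous function against a measure in (T1) or (T2);
- one of the three quantities in (T3);
- the average over kernel vertices of a bounded continuous function of a neighbourhood of fixed radius, which vanishes unless all degrees in that neighbourhood are below a fixed bound.

To prove Proposition 8 it suffices to prove convergence of every statistic.

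**Lemma 10.** *Fix a statistic and $\varepsilon>0$. Let $\mathcal A$ be the event that a graph is produced and the statistic differs from its claimed limit by more than $\varepsilon$. There is $c>0$ such that $Q_u(\mathcal A)\le e^{-ck}$ for $|y-1|\le c$ and large $n$.*

*Proof.* We first compute means at $u_*$. For $i\ge2$,
$$(i+1)\mathbb P(J_v=i+1)=a(D_v-i)\mathbb P(J_v=i)=\omega_v(1+x_v)\frac{x_v\prod_{l=3}^ia(D_v-l)_+}{i!\,((1+a)^{D_v}-1)}.$$
Uniformly for $x_v\le A$, the last fraction is $x_v^{i-1}/(i!(e^{x_v}-1))+o(1)$, and it is at most $A^{i-2}/i!$. Similarly, $\mathbb P(J_v=1)=x_v/(e^{x_v}-1)+o(1)$.

By (A) and (10), the means in (T1) and (T2) have the claimed limits. The same holds for $|H|/(k\ell)$ by (16), and for $\mathfrak p(H)$ by (11) and (13). Passing from $u_*$ to $u$ changes these means by $O(|y-1|)$.

Each of these statistics has the form $k^{-1}\sum_vF_v$ with independent $F_v$. For the two in (T3), we have $0\le F_v\le1$ and $\sum_v\mathbb EF_v=O(k)$. For (T1) and (T2), the bound (13) gives $\sum_{x_v\le A}\mathbb E[F_v^2e^{|F_v|}]\le C_Ak$. In both cases Chernoff's bound gives exponential concentration at speed $k$.

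The remaining terms in (T1) and (T2), those with $x_v>A$, satisfy $|F_v|\le C(x_v+J_v)$ and $\mathbb Ee^{J_v}\le e^{Cx_v}$. By (10), for large $A$ their sum exceeds $\varepsilon k/4$ in absolute value only with exponentially small probability.

Thus $b\asymp k$ and $n_2\ge k\ell/4$ outside an exponentially small event. Then (17) and Markov's inequality handle $\tau/k$.

For (T4), condition on $(J_v)$ such that the second measure in (T1) is close enough to $\Lambda$. A breadth-first exploration pairs each half-edge with a uniform unpaired one. So the conditional mean of the statistic is within $\varepsilon/2$ of its limit. Switching two pairs changes the sum defining the statistic by $O(1)$, because of the degree bound. Azuma's inequality for the martingale that exposes the pairs finishes the proof. ∎

**Lemma 11.** *In each model, $\mathcal Z\ge\Gamma\,(k/a)\,e^{-o(k)}$.*

*Proof.* Let $|y-1|\le1/k$. Put $Y_v=(J_v-2)_+$ and $\Sigma=\sum_vY_v$. By (3) and (12), $\mathbb E\Sigma=2k-2+O(1)$. By (13),
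$$\operatorname{Var}Y_v\le C\omega_v,\qquad\mathbb E|Y_v-\mathbb EY_v|^3\le C\omega_v\sqrt{1+x_v}.$$
Since $\max_vx_v=o(k)$, the third moments sum to $o(k^{3/2})$.

For $x_v\le A$ we have $Q_u(Y_v=0)\ge c_A$ and $Q_u(Y_v=1)\ge c_A\omega_v$. For large $A$, these vertices have $\sum\omega_v\ge ck$. Hence $\operatorname{Var}\Sigma\asymp k$, and $|\mathbb Ee^{i\theta\Sigma}|\le e^{-ck\theta^2}$ for $|\theta|\le\pi$. Lyapunov's theorem, Fourier inversion and dominated convergence now give
$$Q_u(\Sigma=2k-2)\ge c/\sqrt k .$$
On this event a graph is produced, with $k\le b\le3k$. By Lemma 10 we may also require $ar\ge ck$ and $n_2\ge k\ell/4$.

Given such $(J_v)$, the kernel is connected whp, by the following standard argument. Fix $1\le i\le b/2$, and put $\theta=i/b$ and $\beta=\theta^{-i}(1-\theta)^{i-b}$. A vertex set with $2i$ half-edges has at most $2i/3$ vertices, and its complement has at most $2(b-i)/3$. A random subset of density $\theta$ equals it with probability at least $\beta^{-2/3}$, so there are at most $\beta^{2/3}$ such sets. Each is paired within itself with probability
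$$\binom bi\Big/\binom{2b}{2i}\le\binom bi^{-1}\le\frac{\sqrt{8i}}\beta.$$
The union bound is therefore at most $\sum_{i\le b/2}\sqrt{8i}\,(i/b)^{i/3}=o(1)$.

Independently of the pairing, $\tau=0$ with probability $e^{-o(k)}$, by (18). If both events occur, $H$ is a simple core of surplus $k$, and $\mathsf w(H)\chi(H)=1$. Sum the equality case of (15), multiplied by $r(H)$, over these cores. Restrict the integral to $|y-1|\le1/k$ and use Lemma 9. ∎

### 5.3 Proof of Proposition 8

In model (MG) the factor $\chi$ in (15) can be superexponential, so we first thin the core $H$. Delete loops until at most two remain at each vertex. From each class of at least five parallel non-loop edges, delete pairs until three or four remain.

Call the result $H'$. Let $P$ be the multiset of deleted edges, and put $p=|P|$. Then $H'$ is a core with the same vertices and the same kernel vertices as $H$, so $p\le k-2$. In the other two models put $H'=H$ and $P=\emptyset$. In all cases,
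$$\mathsf w(H)\chi(H')\le24^{\tau(H')},\qquad\Pi(H)\le\Pi(H')\prod_{vw\in P}D_vD_w .$$

Put $\xi_v=x_v/\sqrt{2u_*n}$ and $\xi(P)=\prod_{vw\in P}\xi_v\xi_w$. We claim that for each fixed $\lambda\ge1$,
$$\sum_P\lambda^{|P|}\xi(P)\le e^{o(k)}.\tag{19}$$
Only (MG) needs an argument. There $\max_v\xi_v^2\sim a\Delta^2/n\to0$, and
$$\Xi:=\sum_{D_v\ge3}\xi_v^2\le\frac{C(1+a\Delta)}\ell=o(\sqrt k),$$
because $(a\Delta)^2=o(k\ell)$. Non-loop multiplicities in $P$ are even. So, with products over vertices of degree at least three, the sum in (19) is at most
$$\prod_v(1-\lambda\xi_v^2)^{-1}\prod_{v<w}(1-\lambda^2\xi_v^2\xi_w^2)^{-1}\le e^{C_\lambda(\Xi+\Xi^2)}.$$
This proves (19).

Next, $r(H)\le\hat r:=\sum_{v\in H'}(D_v-2)$. Under $Q_u$ we have $\mathbb E_u(a\hat r/k)^2\le C(1+y)^2$. Indeed, vertices with $x_v>1$ contribute $O(k)$ to $a\hat r$ deterministically. The others contribute independent terms in $[0,1]$, with total mean $O((1+y)k)$ by (12) and (13).

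Let $\mathcal C$ be the set of cores of surplus at most $k$. Combine (14), formula (15) for $H'$, Lemmas 9 and 11, and the Cauchy–Schwarz inequality. For any event $\mathcal A$ and any possible $P_0$ with $p$ edges, we obtain
$$\mathbb P(H'\in\mathcal A,\,P=P_0)\le e^{o(k)}\xi(P_0)\int_0^{1/u_*}\frac{1+y}{y^{p+1}}\,(ye^{1-y})^{k-1}\,\mathbb E_u\bigl[24^{2\tau};\mathcal A\cap\mathcal C\bigr]^{1/2}dy.\tag{20}$$

Since $\tau\le3k$ and $p\le k-2$, the integral is at most $C^k$. Applying (19) with large $\lambda$ gives $\mathbb P(p\ge\eta k)\to0$ for every $\eta>0$.

Now let $\mathcal A$ be as in Lemma 10, and suppose $p\le\eta k$ with $\eta\le1/2$. The range $y\le y_0$ contributes at most $(Cy_0^{1/3})^k$ to the integral. Fix $y_0<1$ so that this is at most $e^{-k}$.

For $y\ge y_0$, (12), (16) and Chernoff's bound give $\#\{v:J_v\ge2\}\ge y_0k\ell/6$, except with probability $e^{-ck\ell}$. By (17), it follows that $\mathbb E_u[24^{4\tau};\mathcal C]\le e^{o(k)}$ uniformly in $y\ge y_0$. So this range contributes at most
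$$e^{o(k)}\,y_0^{-\eta k}\int(1+y)(ye^{1-y})^{k-1}Q_u(\mathcal A)^{1/4}\,dy.$$
The last integral is at most $e^{-c'k}$, with $c'>0$ independent of $\eta$. This follows from Lemma 10 near $y=1$, and from $ye^{1-y}<1$ elsewhere.

Choose $\eta$ small and sum (20) over $P_0$ using (19). This gives $\mathbb P(H'\in\mathcal A)\to0$, so $H'$ satisfies (T1)–(T4).

Finally, restore the $o_{\mathbb P}(k)$ deleted edges. This preserves (T2) and (T3). It preserves (T4), since each edge changes the sum defining a statistic by $O(1)$. The affected vertices carry mass $o_{\mathbb P}(1)$ in the first measure of (T1) by (10), and in the second by its tightness for $H'$. So (T1) is preserved too. ∎

## 6. Proof of Theorem 1

We need a standard sampling fact.

**Lemma 12.** *An urn contains $K\gg\ell$ items with weights $y_i\in[0,\infty]$. Suppose that*
$$\frac\ell K\#\{i:y_i=\infty\}\to\gamma\ge0,\qquad\frac\ell K\sum_{y_i<\infty}(1-e^{-\theta y_i})\to\phi(\theta)\quad(\theta>0),$$
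*with $\phi(0+)=0$. Draw without replacement and divide time by $\ell$. The time of the first infinite weight and the partial sums of the finite weights converge jointly. The limits are an exponential time of rate $\gamma$ and an independent subordinator with Laplace exponent $\phi$.*

*Proof.* With replacement, this is the classical limit theorem for sums of independent variables. Deleting duplicate draws gives a sample without replacement. Among the first $C\ell$ draws, each is a duplicate with probability at most $C\ell/K=o(1)$, given the item drawn. So the expected number of duplicates is $o(\ell)$, and the expected sum of $\min(y_i,1)$ over duplicates is $o(1)$. ∎

### Step 1: blocks converge to sticks

By (T3) and (11), whp $o\notin H$, and $x_o\to0$ in probability. Given $H$ and $o$, generate the path code by clocks. A uniform free slot rings at time $1$. Every other slot rings at time $1$ plus an independent exponential variable of rate $a$.

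Let $U_t$ be the set of outside vertices other than $o$ with no slot rung by time $t$. Let $r_t$ count the unrung slots whose owners are not in $U_t$. We claim that, in probability and uniformly on bounded time intervals, only $o(n)$ slots have rung, and
$$\frac1k\sum_{v\in U_t}\omega_v\delta_{x_v}\to\frac{xe^{-tx}}{1-e^{-x}}\frac{\nu(dx)}{1+x},\qquad\frac{ar_t}k\to\psi'(t).\tag{21}$$

The expected number of rung slots is $O(an)=o(n)$. Outside vertices stay in $U_t$ independently, with probabilities $e^{-(t-1)ad_v}$. So the first limit follows from (T2) and Chebyshev's inequality, because $\max_v\omega_v=o(k)$. In the same way, the sum of $a(d_v-1)/k$ over the vertices that have left $U_t$ tends to
$$\int\frac{1-e^{-(t-1)x}}{e^x-1}\,\nu(dx)=\psi'(t)-\psi'(1).$$
Both limits are uniform by monotonicity.

By (T1), $ar_1/k\to\psi'(1)$. Repeats occur at rate $ar_t$, so there are $O_{\mathbb P}(k)$ of them in bounded time. Each lowers $r_t$ by one, and their total effect on $ar_t/k$ vanishes. This proves (21).

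Suppose that a repeat rings at a stopping time converging to $t$. The unrung slots then follow in uniform order. Give a slot of $v\in U_t$ the weight $a(d_v-1)$, and give the other $r_t$ slots infinite weight. Since $\ell/n=a/k$, the limits (21) verify the hypotheses of Lemma 12 with
$$\gamma=\psi'(t),\qquad\phi(\theta)=\psi'(t+\theta)-\psi'(t).$$

A set of $O(1/a)$ slots is hit in $O(\ell)$ draws with probability $O(\ell/(an))=O(1/k)$. This also applies to the slots created by the block itself, as long as its accumulated weight is bounded. So whp the block ends at the first infinite weight.

Therefore, conditionally on the past, the new path converges to a $t$-stick, when lengths are divided by $\ell$ and each new free slot has mass $a$. The block takes time $O_{\mathbb P}(1/k)$. As in Lemma 4, its expected $k\mathfrak p$-mass is at most
$$\frac k{r_t}\sum_v\mathfrak p(v)d_v+k\max_v\mathfrak p(v),$$
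which tends to $0$ by (11).

### Step 2: the backbone

The first block joins $o$ to the owner $o'$ of a uniform free slot of $H$. Given $H$ and $o'$, it converges to a $1$-stick, whose law is invariant under reversal. By (T1), the pair $(x_{o'},j_{o'})$ has limiting law $\Lambda/\psi'(1)$.

Label the kernel half-edges at random, so that $H$ is described by a pairing and lists. Given $(j_v)$, a description with connected kernel has probability proportional to $\mathsf w(H)\chi(H)$. This depends only on the short edges.

Condition on $(j_v)$, the pairing, and the short edges with their lists. The other $(1+o(1))k\ell/2$ vertices of core degree two are spread over the other $(1+o(1))\psi'(1)k/2$ edges. Their arrangement is given by a uniform permutation and an independent uniform composition with parts at least $2$. Any fixed number of parts, divided by $\ell$, therefore converge to independent exponentials of rate $\psi'(1)$.

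Apply Lemma 12 to the permutation, with weights $a(D_v-2)$. By (T1), its hypotheses hold with $\gamma=0$ and
$$\phi(\theta)=2\int\frac{1-e^{-\theta x}}x\,\Lambda(dx,2)=\psi'(1+\theta)-\psi'(1).$$
So these edges converge to independent $1$-sticks. Their $k\mathfrak p$-masses vanish, because each draw has mean $\mathfrak p$-mass $O(\mathfrak p(H)/(k\ell))$.

There are two cases for $o'$.

- If $o'$ is a kernel vertex, it is chosen independently of this arrangement, with weight $a(D_v-j_v)$. By (T4), its $j_{o'}$ edges lead in the limit to independent branching trees with law $\Lambda/\psi'(1)$. By (T1), no mass is lost in this reweighting.
- If $j_{o'}=2$, then whp $o'$ is not on a short edge, by (10) and (T3). Its position in the permutation is uniform. So its edge is uniform among the edges that are not short, has size-biased length, and is split at a uniform point. In the limit the two pieces are independent $1$-sticks. By (T4) and (T1), they again lead to independent branching trees.

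In both cases, whp no short edge is met within $L$ generations, since $\tau=o(k)$ and the degrees encountered are tight. Each branch vertex $v$ encountered carries free-slot mass $x_v+o(1)$. We have thus obtained the first $L$ generations of the backbone, with their measure.

### Step 3: growth

Let $B_t$ be the core together with all blocks started by time $t$. Put $B^L_t=B_t\cap G^L$. Let $\mu_{n,t}$ give mass $a$ to each free slot of $B_t$ that lies on $B_t^L$.

Each such slot rings at rate $a$, so blocks are attached to $B_t^L$ at rate $\mu_{n,t}(dz)\,dt$. By Step 1, whp no other such slot rings while one of these blocks is being built. Induct on the number of attachments, which is finite in the limit by Lemma 3. On bounded time intervals we can then couple the processes so that attachment times, attachment points and sticks all converge. In particular,
$$(\ell^{-1}B_t^L,o,\mu_{n,t})\to(\mathcal T_t^L,\mu_t^L)\ \text{ in pointed GHP},\qquad k\mathfrak p(B^L_t)\to0.\tag{22}$$
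This holds jointly for finitely many times, and jointly with the projected measures $\pi_s\mu_{n,t}$ for $s\le t$.

Given the blocks started by time $t$, the remaining slots are in uniform order, subject to the first being a repeat. They form a uniform code for $B_t$. So $G$ is conditionally a uniform completion of $B_t$.

Repeats occur at rate of order $k$, so the last of these blocks ends at time $t+o_{\mathbb P}(1)$. Step 1, (T3) and (11) then give, in probability,
$$ar(B_t)/k\to\psi'(t),\qquad|B_t|/n\to0,\qquad\mathfrak p(B_t)\to0.\tag{23}$$
Also, $B_t$ contains $O_{\mathbb P}(k)$ leaves.

### Step 4: proof of (a)

Let $\mathfrak n$ be the restriction of $k\mathfrak p$ to $G^L$. By Lemma 4 and (23),
$$\mathbb E\Bigl[\int\frac{\operatorname{dist}(\cdot,B_s)}\ell\,d\mathfrak n\Bigm|B_s\Bigr]\le(1+o_{\mathbb P}(1))\frac{|\mu_{n,s}|}{\psi'(s)^2}.\tag{24}$$
The variables $|\mu_s^L|/\psi'(s)$ are tight, and $\psi'(s)\to\infty$. So $\mathfrak n$ is close to $\pi_s\mathfrak n$ in Prokhorov distance as $n\to\infty$ and then $s\to\infty$.

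Fix $s$, let $t\ge\max(s,2)$, and condition on the blocks started by time $t$. Write $r=r(B_t)$. For a set $I$ of free slots on $B_t^L$, let $X_I$ be the $k\mathfrak p$-mass of the trees they carry. By exchangeability and (23),
$$\mathbb EX_I=(1+o_{\mathbb P}(1))\,a|I|/\psi'(t).$$

Given the unordered collection of trees, $X_I$ is a sum sampled without replacement, and its mean does not depend on the collection. Lemma 4 therefore gives
$$\operatorname{Var}X_I\le\frac{k|I|}r\Bigl(k\max_v\mathfrak p(v)+\frac{2k}r\sum_v\mathfrak p(v)d_v+\frac k{r^2}\sum_{w\notin B_t}d_w(d_w-1)\Bigr).$$
The first two terms in the bracket vanish. The third is $O_{\mathbb P}(\psi'(t)^{-2})$, with constants independent of $t$, because
$$\mathbb E\Bigl[\frac{a^2}k\sum_{w\in U_t}d_w(d_w-1)\Bigr]\le\frac1k\sum_w\omega_w(1+x_w)e^{-ad_w}\le C.$$
The prefactor $k|I|/r$ is at most $(1+o_{\mathbb P}(1))|\mu_{n,t}|/\psi'(t)$.

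Partition $\ell^{-1}B_s^L$ into a tight number of cells of small diameter. Apply these estimates to the slots projecting to each cell. They show that $\pi_s\mathfrak n$ is close to $\pi_s\mu_{n,t}/\psi'(t)$ as $n\to\infty$ and then $t\to\infty$. By (22) and Lemma 3,
$$(\ell^{-1}B_s^L,o,\pi_s\mathfrak n)\to(\mathcal T^L_s,\pi_s\mathfrak m^L)\quad\text{in pointed GHP}.\tag{25}$$
Finally, $\pi_s\mathfrak m^L\to\mathfrak m^L$ as $s\to\infty$. Together with (24), this proves (a).

### Step 5: proof of (b)

Assume (E), and fix $\delta,\eta>0$. By (23) and (4), for large $s$ the base $B_s$ whp satisfies the hypotheses of Proposition 7(i). So, with conditional probability at least $1-\eta$, at most $\eta k$ of its trees have height above $\delta\ell$. By exchangeability,
$$\mathbb P\bigl(d_H(B_s^L,G^L)>\delta\ell+1\bigm|B_s\bigr)\le\eta+(1+o_{\mathbb P}(1))\,\eta\,\frac{|\mu_{n,s}|}{\psi'(s)}.$$
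Hence $d_H(B_s^L,G^L)/\ell\to0$ in probability as $n\to\infty$ and then $s\to\infty$.

By Step 3 and monotonicity in $t$, it follows that $\sup_{t\ge s}d_H(\mathcal T_s^L,\mathcal T_t^L)\to0$ as $s\to\infty$. So $\mathcal T^L$ is compact, and (24) and (25) give GHP convergence.

Now suppose that (E) fails. Whp $|B_1|\le an$ and $r(B_1)\le2\psi'(1)k/a$, so Proposition 7(ii) applies to $B_1$. Use the pruning code with uniform labels, along the subsequence given there. For every $M$, whp $I(Ma)\le N_{\lfloor\delta\ell\rfloor}$. In that case every free slot with label at most $Ma$ carries a tree of height at least $\lfloor\delta\ell\rfloor$.

A $1$-stick has positive mass almost surely, since $\psi'(\infty)=\infty$. So, with probability close to one, the path from $o$ to the core has at least $c/a$ free slots, for some small $c>0$. The number of these with label at most $Ma$ is large when $M$ is large.

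Thus the number of trees of height at least $\lfloor\delta\ell\rfloor$ on this path tends to infinity in probability. Choose a point at depth $\lfloor\delta\ell\rfloor$ in each. These points are at mutual distance at least $2\lfloor\delta\ell\rfloor$, and at distance $O_{\mathbb P}(\ell)$ from $o$. This excludes GH-tightness of $\ell^{-1}G^L$. It also excludes local GHP convergence of $\ell^{-1}G$.

### Step 6: proof of (c)

The backbone is a Markov branching process with rate $\psi'(1)$. Summing the definition of $\Lambda$ shows that its offspring generating function is
$$F(z)=z+\psi(1-z)/\psi'(1).$$
Such a process does not explode if and only if $\int^{1-}dz/|F(z)-z|=\infty$ [H, Chapter V]. This is the hypothesis of (c). So the least distance from the root to the far end of a generation-$L$ stick tends to infinity with $L$.

When the corresponding distance in $\ell^{-1}G^L$ exceeds $2R$, the balls of radius $R$ around $o$ in $\ell^{-1}G^L$ and in $\ell^{-1}G$ coincide as measured metric spaces. The same is true for $\mathcal T^L$ and $\mathcal T$. The convergences in (c) now follow from (a) and (b) by letting $L\to\infty$. The necessity of (E) was shown in Step 5. ∎
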